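\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hyp}{\text{-}}
\newcommand{\RCAo}{\mathsf{RCA}_0}
\newcommand{\ACAo}{\mathsf{ACA}_0}
\newcommand{\ATRo}{\mathsf{ATR}_0}
\newcommand{\LPP}{\mathsf{LPP}}
\newcommand{\ALPP}{\mathsf{ALPP}}
\newcommand{\TLPP}{\mathsf{TLPP}}
\newcommand{\PR}{\mathsf{PR}}
\newcommand{\CFP}{\mathsf{CFP}}
\newcommand{\TI}{\mathsf{TI}}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\HJ}{\mathrm{HJ}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\leT}{\leq_{\mathrm{T}}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\dv}{{\uparrow}}
\newcommand{\cv}{{\downarrow}}

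\title{Leftmost path principles, omega-model reflections and Caristi's theorem at every countable level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize each of Towsner's relative leftmost path principles by an omega-model reflection. Over $\RCAo$, the principle $\Sigma^0_\gamma\LPP$ is equivalent to the omega-model reflection of $\Pi^1_{1+\gamma}$ transfinite induction for every countable ordinal $\gamma\geq 1$. This was known for finite $\gamma>1$, and the case $\gamma=1$ answers a question of Suzuki. We also determine the strength of Caristi's fixed point theorem for every Baire class. It is equivalent to $\ATRo$ for class $1$ and to $\Sigma^0_\gamma\LPP$ for class $\gamma+1$, while the limit classes give new levels. The resulting hierarchy is strict.
\end{abstract}

\section{Introduction}
Several $\Pi^1_2$ theorems are proved by taking the leftmost path of a tree, although a true $\Pi^1_2$ sentence cannot imply $\Pi^1_1$ comprehension. To measure such proofs, Towsner \cite{Towsner} introduced the principles $\Sigma^0_\gamma\LPP$, which ask only for a path $f$ such that no path $\Sigma^0_\gamma$ in $f$ lies to its left. He bounded them from both sides by transfinite inductions, with a gap between the two bounds.

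Suzuki \cite{Suzuki} closed this gap for finite $n>1$, where $\Sigma^0_n\LPP$ is equivalent to the $\omega$-model reflection of $\Pi^1_{n+1}\hyp\TI$. He left the case $n=1$ open. Beyond the finite levels, there are characterizations of the arithmetical principle $\ALPP$ \cite{Freund,Suzuki,SY1}, of the principle $\TLPP$ that covers all ordinals at once \cite{Suzuki}, and of some stronger principles \cite{FKM,SY1}. Fern\'andez-Duque, Shafer, Towsner and Yokoyama \cite{FSTY} proved that $\TLPP$ is equivalent to Caristi's fixed point theorem for all Baire functions. These results do not separate or identify the individual transfinite levels.

In this paper, we treat all levels. The following pairs are shown to be equivalent over $\RCAo$:
\begin{itemize}
\item $\Sigma^0_\gamma\LPP$ and the $\omega$-model reflection of $\Pi^1_{1+\gamma}\hyp\TI$, for every ordinal $\gamma\geq1$;
\item the leftmost path principle for primitive recursive paths and $\ATRo$, which is the corresponding statement for $\gamma=0$;
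\item Caristi's theorem for Baire class $\alpha$ and the $\omega$-model reflection of the schema $\Pi^1_{1+\alpha}\hyp\RFN$, for every ordinal $\alpha\geq1$;
\item the $(m+1)$-fold iteration of $\Sigma^0_n\LPP$ and the $m$-th pseudo hyperjump with the base $\Pi^1_{n+1}\hyp\TI$, for finite $m\geq0$ and $n\geq1$.
\end{itemize}
In particular, Caristi's theorem is equivalent to $\ATRo$ for Baire class $1$, and to $\Sigma^0_\gamma\LPP$ for class $\gamma+1$. Each level proves the $\omega$-model reflection of the lower ones.

The proof in \cite{Suzuki} spends one Turing jump to show that the model it builds is a jump ideal. We avoid this by reading the jumps off the path itself. We then use one property of the model to connect all the principles: every $\Pi^0_\alpha$ class that is coded in the model and contains its $\Sigma^1_1$ diagram has an element in the model.

\subsection*{Structure of this paper}
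Section 2 sets up infinitary formulas and reflecting presentations of $\omega$-models. Section 3 contains the equivalences for leftmost path principles, and Section 4 those for Caristi's theorem. Section 5 settles the case $n=1$ for models with computable realizers, also in the Weihrauch degrees.

\section{Coded omega-models}
Our general reference is \cite{Simpson}. We identify sets with their characteristic functions, and let second-order variables range over $\N^\N$.

Throughout, $\Lambda$ is an arbitrary well-order, which is a parameter of all statements. The letters $\alpha,\beta,\gamma,\delta,\xi,\eta$ denote its elements. We assume that $\Lambda$ begins with a copy of $\omega$, has no largest element, and is coded together with the maps $\xi\mapsto\xi+1$ and $\xi\mapsto1+\xi$. In $\ACAo$, every well-order is an initial segment of such an order. All computations may use $\Lambda$ as an additional oracle. For the finite levels, take $\Lambda=\omega$.

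Let $\Phi_e$ enumerate the Turing functionals, so that a computation of $s$ steps reads only the first $s$ values of its oracle. Let $\Psi_l$ enumerate the primitive recursive functionals from $\N^\N$ to $\N^\N$. They are provably total in $\ACAo$. Let $T^h_e$ be the usual tree with
\[
[T^h_e]=\{g:\Phi_e^{h\oplus g}(e)\dv\}.
\]
These trees give all $\Pi^0_1(h)$ classes, and indices for them are found primitive recursively.

\begin{definition}
Put $J(h)(e)=0$ if $\Phi^h_e(e)\dv$, and $J(h)(e)=s+1$ if this computation halts in exactly $s$ steps. The function $J^\beta(h)$ has a base column $h$, has a column $J(J^\xi(h))$ for each $\xi<\beta$, and is $0$ elsewhere. The position of a column does not depend on $\beta$.
\end{definition}

Thus $J^\beta(h)$ has the degree of the $\beta$-th Turing jump of $h$. Since halting times are recorded, the relation $H=J^\beta(h)$ is $\Pi^0_1$, and every function computable from $h$ is primitive recursive in $h\oplus J(h)$.

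\begin{definition}
We define Borel codes and infinitary formulas as follows.
\begin{itemize}
\item A $\Sigma^0_0$ code is an atom $x(n)=m$. For $\xi\geq1$, a $\Sigma^0_\xi$ code is a countable disjunction $\bigvee_i\theta_i$, where each $\theta_i$ is a finite Boolean combination of $\Sigma^0_\eta$ codes with $\eta<\xi$.
\item A $\Sigma^1_1$ formula is an atom $[T_e^{v_1\oplus\dots\oplus v_k}]\neq\varnothing$. For $\xi\geq1$, a $\Sigma^1_{1+\xi}$ formula is a countable disjunction $\bigvee_i\exists\vec w_i\,\theta_i$ with finitely many free variables, where each $\theta_i$ is a finite Boolean combination of $\Sigma^1_{1+\eta}$ formulas with $\eta<\xi$.
\end{itemize}
Their negations are the $\Pi^0_\xi$ codes and the $\Pi^1_{1+\xi}$ formulas. Each is represented by its syntax tree, labelled with the ordinals involved.
\end{definition}

The truth of a code at $x$, or of a formula in a coded $\omega$-model, is defined by arithmetical recursion along $\Lambda$. The valuation exists in $\ATRo$, and in $\ACAo$ if $\xi\leq1$. In weaker systems, its existence is part of the assertion of truth.

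A disjunct $\theta_i$ of a code can be split into countably many cases, according to an initial segment $\tau\prec x$ that decides the atoms of the Boolean combination. So we may assume, when convenient, that atoms occur only in the form $\tau\prec x$. By the same splitting, the preimage of a $\Sigma^0_\xi$ class under $\Psi_l$ has a $\Sigma^0_\xi$ code computable from the given one, for $\xi\geq1$.

The next lemma is the uniform version of Post's theorem; see \cite{AK}.

\begin{lemma}[$\ATRo$; $\ACAo$ if $\beta=0$]\label{post}
Let $\alpha=1+\beta$.
\begin{enumerate}
\item The class $\{x:\Phi_e^{J^\beta(a\oplus x)}(e)\cv\}$ has a $\Sigma^0_\alpha$ code computable from $a$, uniformly in $e$.
\item From $i$ one can compute $e$ with the following property. If $\Phi_i^h=c\oplus x$ and $c$ is a $\Sigma^0_\alpha$ code, then $x$ satisfies $c$ if and only if $\Phi_e^{J^\beta(h)}(e)\cv$.
\end{enumerate}
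\end{lemma}
\begin{proof}
We use effective transfinite recursion on $\beta$. For fixed $x$ and $h$, correctness follows by arithmetical transfinite induction relative to the jumps and valuations.

(1) The computation halts if and only if $J^\beta(a\oplus x)$ extends a member of a computable set of strings. To extend a given string is a finite conjunction of conditions on single entries. An entry of the base column is given by $a$ or by an atom. A condition on an entry of column $\xi$ is $\Sigma^0_1$ or $\Pi^0_1$ in $J^\xi(a\oplus x)$. By recursion it is $\Sigma^0_{1+\xi}$ or $\Pi^0_{1+\xi}$, and $1+\xi<\alpha$.

(2) Atoms are decided by $h$. By recursion, a $\Sigma^0_{1+\xi}$ subcode with $\xi<\beta$ is decided by an entry of column $\xi$, whose position we can compute. Hence $J^\beta(h)$ uniformly decides each disjunct of $c$.
\end{proof}

\begin{definition}
A \emph{model} is a sequence $\M=\langle g_i\rangle_i$ of functions whose range is closed under $\oplus$, $\leT$ and $J$. We write $a\in\M$ for $\exists i\,(a=g_i)$.
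\begin{itemize}
\item $\M\models\Pi^1_{1+\xi}\hyp\TI$ means the following. Let $W\in\M$ be a linear order with no descending sequence in $\M$, let $\langle\psi_k\rangle_k\in\M$ be a sequence of $\Sigma^1_{1+\xi}$ formulas, and let $a\in\M$. Then $\{k\in|W|:\M\models\psi_k(a)\}$ is empty or has a $W$-least element.
\item $\M\models\Pi^1_{1+\xi}\hyp\RFN$ means the following. If $\varphi\in\M$ is a $\Pi^1_{1+\xi}$ formula, $a\in\M$ and $\M\models\varphi(a)$, then there is a model $\NN\in\M$ with $a\in\NN$ and $\NN\models\varphi(a)$.
\end{itemize}
For a sentence or schema $S$, its \emph{$\omega$-model reflection} $\RFN(S)$ says that every set belongs to a model of $S$.
\end{definition}

\begin{remark}
In $\ACAo$, our models are the coded $\omega$-models of $\ACAo$ that contain $\Lambda$. For standard finite $\xi$, the two schemata are the usual ones. Indeed, Kleene's normal form turns a finitary $\Sigma^1_n$ formula into one of ours. Conversely, by induction on $n$, the truth of our $\Sigma^1_n$ formulas in a model is expressed by one finitary $\Sigma^1_n$ formula that takes the code as a parameter. In the induction step, one guesses a disjunct, the witnesses $\vec w_i$, and truth values for the finitely many constituents of $\theta_i$. To check these values is a conjunction of a $\Sigma^1_{n-1}$ and a $\Pi^1_{n-1}$ condition.
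\end{remark}

We use two known facts about the lowest level. J\"ager and Strahm \cite{JS} extended the equivalence of induction and reflection to all finite levels.

\begin{theorem}\cite[VIII.5.12 and VIII.4.19]{Simpson}\label{simpson}
Over $\ACAo$, the schemata $\Pi^1_1\hyp\TI$, $\Sigma^1_1\hyp\mathsf{DC}$ and $\Pi^1_2\hyp\RFN$ are equivalent. Moreover, $\ATRo$ proves $\RFN(\Sigma^1_1\hyp\mathsf{DC})$.
\end{theorem}

\begin{lemma}[$\ACAo$]\label{closure}
Let $\M\models\Pi^1_2\hyp\RFN$, and let $L\in\M$ be a well-order of the ground model. Then each arithmetical recursion along $L$ with parameters from $\M$ has its solution in $\M$. In particular, $\RFN(\Pi^1_2\hyp\RFN)$ implies $\ATRo$.
\end{lemma}
\begin{proof}
Add a top element to $L$. We show by arithmetical transfinite induction on $l$ that $\M$ contains the solution up to and including $l$. By the induction hypothesis, $\M$ satisfies the $\Pi^1_2$ statement that there is a solution up to each $k<_Ll$. Reflect it to $\NN\in\M$. Since partial solutions are unique, the solution up to $l$ is arithmetical in $\NN$ and the parameters.
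\end{proof}

Such an $\M$ is therefore closed under each $J^\beta$. It also contains the valuations of its formulas in the models $\NN\in\M$.

\begin{lemma}[$\ATRo$]\label{rfnti}
If $\M\models\Pi^1_{1+\gamma+1}\hyp\RFN$, then $\M\models\Pi^1_{1+\gamma}\hyp\TI$.
\end{lemma}
\begin{proof}
For $\gamma=0$, apply Theorem \ref{simpson}. Let $\gamma\geq1$, and suppose that the set $\{k\in|W|:\M\models\psi_k(a)\}$ contains $k_0$ and has no least element. Then $\M$ satisfies the $\Pi^1_{1+\gamma+1}$ formula
\[
\psi_{k_0}(a)\land\bigwedge_{k\in|W|}\Bigl(\psi_k(a)\to\bigvee_{l<_Wk}\psi_l(a)\Bigr).
\]
Reflect it to $\NN\in\M$. The set $\{k\in|W|:\NN\models\psi_k(a)\}$ belongs to $\M$ by Lemma \ref{closure}. It is nonempty and has no least element, so $W$ has a descending sequence in $\M$.
\end{proof}

We next equip a model with witnesses for its $\Sigma^1_1$ truths, in the manner of the realizers of \cite{Suzuki}. For $\vec\imath=(i_1,\dots,i_k)$, write $g_{\vec\imath}=g_{i_1}\oplus\dots\oplus g_{i_k}$.

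\begin{definition}
A \emph{presentation} is a function $p$ that codes a model $\M_p=\langle g_i\rangle_i$ and a function $r$ with the following property. If $r(e,\vec\imath)=j+1$, then $g_j$ is a path of $T_e^{g_{\vec\imath}}$. If $r(e,\vec\imath)=0$, then this tree has no path in $\M_p$.

For $\alpha\geq1$, we call $p$ \emph{$\alpha$-reflecting} if every $\Pi^0_\alpha$ class that has a code in $\M_p$ and contains $p$ has an element in $\M_p$.
\end{definition}

By taking preimages, the same conclusion then holds for every such class that contains some $\Psi_l(p)$.

\begin{lemma}[$\ACAo$]\label{pres}
The presentations form a $\Pi^0_1$ class.
\end{lemma}
\begin{proof}
Fix indices $e_J$ and $e_l$ with $[T^h_{e_J}]=\{J(h)\}$ and $[T^h_{e_l}]=\{\Psi_l(h)\}$ for all $h$. A function is a presentation if and only if the following hold for all $e,\vec\imath,j,l$:
\begin{enumerate}
\item if $r(e,\vec\imath)=j+1$, then $g_j\in[T_e^{g_{\vec\imath}}]$;
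\item $r(e_J,\vec\imath)\neq0$ and $r(e_l,\vec\imath)\neq0$;
\item if $r(e,\vec\imath)=0$, then $J(g_{\vec\imath}\oplus g_j)(e)\neq0$.
\end{enumerate}
Indeed, (1) and (2) give closure under $\oplus$, $J$ and the $\Psi_l$, hence under $\leT$. They are $\Pi^0_1$ conditions. Given them, $J(g_{\vec\imath}\oplus g_j)$ is the function with index $r(e_J,\vec\imath{}^\frown j)-1$. So (3) can be written as a $\Pi^0_1$ condition as well.
\end{proof}

\begin{lemma}[$\ATRo$; $\ACAo$ if $\alpha=1$]\label{reflrfn}
If $p$ is $\alpha$-reflecting, then $\M_p\models\Pi^1_{1+\alpha}\hyp\RFN$.
\end{lemma}
\begin{proof}
Given a formula and indices for its free variables, replace each quantifier $\exists w$ by a disjunction over all indices. Replace each atom by the corresponding condition $r(e,\vec\imath)\neq0$. For $\xi\geq1$, this computably turns a $\Sigma^1_{1+\xi}$ formula into a $\Sigma^0_\xi$ code, which holds of a presentation $p'$ exactly when the formula holds in $\M_{p'}$.

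Now let $\varphi\in\M_p$ be $\Pi^1_{1+\alpha}$, let $a=g_i$, and suppose that $\M_p\models\varphi(a)$. Consider the presentations $p'$ whose $i$-th function is $a$ and such that $\M_{p'}\models\varphi(a)$. By Lemma \ref{pres}, they form a $\Pi^0_\alpha$ class with a code in $\M_p$. It contains $p$, and so it contains some $p'\in\M_p$. Take $\NN=\M_{p'}$.
\end{proof}

\section{The equivalences}
We begin with the principles. A path $f$ of a tree $T$ is \emph{leftmost for} a class $\mathcal C$ if no path of $T$ in $\mathcal C$ is lexicographically smaller than $f$.

\begin{definition}
\mbox{}
\begin{itemize}
\item For $\gamma=1+\delta$, $\Sigma^0_\gamma\LPP$ says that every ill-founded tree $T$ has a path $f$ that is leftmost for the functions computable in $J^\delta(T\oplus f)$.
\item $\PR_\beta\LPP$ says that every ill-founded tree $T$ has a path $f$ that is leftmost for the functions primitive recursive in $J^\beta(T\oplus f)$.
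\end{itemize}
In $\RCAo$, these clauses refer to all those iterates up to $\delta$ or $\beta$ that exist.
\end{definition}

For finite $\gamma$, this is the principle of \cite{Suzuki}. Towsner writes $\Sigma_{\delta+1}$ for our $\Sigma^0_{1+\delta}$. If $\delta$ is zero or a limit, his principles for $\Sigma_\delta$ and $\Sigma_{\delta+1}$ coincide. So every individual level of his hierarchy is on our list. Note that our $\Sigma^0_\omega\LPP$ refers to the $\omega$-th jump, whereas $\ALPP$ refers only to arithmetical paths.

The following tree combines the construction of $\beta$-models in \cite[VII.2.9]{Simpson} with the method of \cite[Section 4]{Towsner}, where one corrects an entry of a path and resets what depends on it.

Put $\langle n,k\rangle=2^n(2k+1)-1$ and $q(e,m)=1+\langle e,m\rangle$. Then $q(e,m)>m$, and $q$ is a bijection onto the positive integers. The $n$-th column of a function $D$ is $D_n(k)=D(\langle n,k\rangle)$. We call $D_n(0)$ its \emph{flag}, and put $D^-_n(k)=D_n(k+1)$. Let $D_{\leq m}$ be $D$ with the columns after the $m$-th replaced by zeros.

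\begin{definition}
For a function $X$, let $U_X$ be a tree, primitive recursive in $X$, whose paths are the functions $D$ such that $D_0=0^\frown X$ and, for each $n=q(e,m)$,
\[
D_n=1^\infty\quad\text{or}\quad D_n=0^\frown g\ \text{ for some }g\in[T_e^{D_{\leq m}}].
\]
Let $D^*$ be the path with $D^*_n=1^\infty$ for all $n\geq1$. A path $D$ is \emph{saturated for} $\mathcal C$ if the flag of column $q(e,m)$ is $0$ whenever $T_e^{D_{\leq m}}$ has a path in $\mathcal C$.
\end{definition}

Let $D\in[U_X]$, $n=q(e,m)$ and $g\in[T_e^{D_{\leq m}}]$. Define $D[n,g]$ by changing column $n$ to $0^\frown g$ and all later columns to $1^\infty$. This is again a path, since the condition on a column involves only earlier columns. If $D_n(0)=1$, then $D[n,g]$ first differs from $D$ at $\langle n,0\rangle=2^n-1$, and it lies to the left of $D$. Hence a path of $U_X$ given by one of our principles is saturated for the class in that principle.

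\begin{lemma}[$\RCAo$]\label{jump}
Let $D\in[U_X]$ be saturated for the functions primitive recursive in $D$. Then, for each $m$, $J(D_{\leq m})$ exists and is primitive recursive in $D$.
\end{lemma}
\begin{proof}
Take a primitive recursive $d\mapsto e(d)$ such that
\[
[T^h_{e(d)}]=\{g:\Phi^h_d(d)\text{ halts in exactly }g(0)\text{ steps}\}.
\]
Let $h=D_{\leq m}$ and $n=q(e(d),m)$. If $\Phi^h_d(d)$ halts, this tree has a constant path. Then $D_n(0)=0$, and $D_n(1)$ is the halting time. Otherwise the tree has no path, so $D_n(0)=1$. Thus $J(h)(d)$ can be read from the first two entries of column $n$.
\end{proof}

\begin{lemma}[$\ACAo$]\label{model}
Let $D$ be as in Lemma \ref{jump}. Then $\M_D=\langle D^-_n\rangle_n$ is a model, and its elements are the functions computable from some $D_{\leq m}$. It has a presentation $p_D$ that is primitive recursive in $D$.
\end{lemma}
\begin{proof}
Let $g$ be $J(D_{\leq m})$ or a function computable from $D_{\leq m}$. By Lemma \ref{jump}, $g$ is primitive recursive in $D$. It is also the only path of some $T_e^{D_{\leq m}}$. By saturation, $g=D^-_{q(e,m)}$. This proves the first assertion.

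Every element of $\M_D$ is primitive recursive in $D$. So the flag of column $q(e,m)$ is $0$ if and only if $T_e^{D_{\leq m}}$ has a path in $\M_D$. Put $g_i=D_i^-$. Given $e$ and $\vec\imath$, let $m=\max\vec\imath$, and find $e'$ primitive recursively with $[T_{e'}^{D_{\leq m}}]=[T_e^{g_{\vec\imath}}]$. Define $r(e,\vec\imath)=q(e',m)+1$ if the flag of column $q(e',m)$ is $0$, and $r(e,\vec\imath)=0$ otherwise.
\end{proof}

\begin{lemma}[$\ATRo$; $\ACAo$ if $\beta=0$]\label{satrefl}
Let $\alpha=1+\beta$ and $D\in[U_X]$. Assume one of the following.
\begin{enumerate}
\item $D$ is saturated for the functions primitive recursive in $J^\beta(U_X\oplus D)$.
\item $\beta=\delta+1$, and $D$ is saturated for the functions computable in $J^\delta(U_X\oplus D)$.
\end{enumerate}
Then $p_D$ is $\alpha$-reflecting.
\end{lemma}
\begin{proof}
Since $p_D$ is primitive recursive in $D$, it suffices to consider a $\Pi^0_\alpha$ class $P\ni D$ with a code $c\in\M_D$, and to find an element of $P$ in $\M_D$. Choose $m$ with $c\leT D_{\leq m}$. Call $x$ \emph{admissible} if $x_{\leq m}=D_{\leq m}$. A single functional computes $c\oplus x$ from $U_X\oplus x$ for all admissible $x$. By Lemma \ref{post}(2), there is $e$ such that
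\[
x\in P\iff\Phi_e^{J^\beta(U_X\oplus x)}(e)\dv
\]
for all admissible $x$.

Assume (1). Consider the functions $H=J^\beta(U_X\oplus x)$ such that $x$ is admissible and $\Phi^H_e(e)\dv$. They form a $\Pi^0_1(D_{\leq m})$ class, because $x$ is read from the base column of $H$ and $U_X\leT D_{\leq m}$. This class contains $J^\beta(U_X\oplus D)$. By saturation it has an element in $\M_D$, whose base column gives some $x\in P\cap\M_D$.

Assume (2). The right-hand side of the equivalence is uniformly $\Pi^0_2$ in $H=J^\delta(U_X\oplus x)$. Write it as $\forall u\exists v\,\theta(u,v,H)$ with $\theta$ bounded. Consider the functions $H\oplus w$ such that $H=J^\delta(U_X\oplus x)$ for an admissible $x$, and $\forall u\,\theta(u,w(u),H)$. They form a $\Pi^0_1(D_{\leq m})$ class. Taking $x=D$ and least witnesses, we get an element computable in $J^\delta(U_X\oplus D)$. We conclude as before.
\end{proof}

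For the converse implications, we use the path that a model defines, as in \cite{Suzuki}. Let $\NN$ be a model containing a tree $T$ and a path $f_0$ of $T$. The strings that extend to a path of $T$ in $\NN$ form a nonempty pruned tree $S^\NN_T$. Let $f^\NN_T$ be its leftmost path. It is arithmetical in $\NN$, but need not belong to $\NN$. If a string $\sigma$ branches off to the left of $f^\NN_T$, then $\NN$ contains no path of $T$ through $\sigma$.

\begin{lemma}[$\ATRo$]\label{translate}
For $\xi\geq1$, each $\Sigma^0_\xi$ code $c$ can be uniformly computably turned into a $\Sigma^1_{1+\xi}$ formula $\varphi_c$ such that, for all $\NN,T,f_0$ as above,
\[
\NN\models\varphi_c(T\oplus f_0)\iff f^\NN_T\text{ satisfies }c.
\]
\end{lemma}
\begin{proof}
We have $\tau\prec f^\NN_T$ if and only if $\tau\in S^\NN_T$ and $(\tau\res k)^\frown j\notin S^\NN_T$ for all $k<|\tau|$ and $j<\tau(k)$. This is a finite Boolean combination of $\Sigma^1_1$ statements in $\NN$. Substitute it for each condition $\tau\prec x$ in $c$.
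\end{proof}

\begin{lemma}[$\ATRo$]\label{rfnlpp}
Let $\alpha=1+\beta$ and $\M\models\Pi^1_{1+\alpha}\hyp\RFN$. Let $T\in\M$ be a tree with a path $f_0\in\M$, and put $f=f^\M_T$.
\begin{enumerate}
\item Every $\Pi^0_\alpha$ class that has a code in $\M$ and contains $f$ has an element in $\M$.
\item The path $f$ is leftmost for the functions primitive recursive in $J^\beta(T\oplus f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $c\in\M$ be a $\Sigma^0_\alpha$ code for the complement. Then $\M\models\lnot\varphi_c(T\oplus f_0)$. Reflect this to $\NN\in\M$. Then $f^\NN_T$ lies in the class, and it belongs to $\M$.

(2) Suppose that $\Psi_l(J^\beta(T\oplus f))$ is a path of $T$ through a string $\sigma$ that branches off to the left of $f$. Let $P$ be the class of all $x$ such that $\Psi_l(J^\beta(T\oplus x))$ is a path of $T$ through $\sigma$. Since $\Psi_l$ is total, this condition is $\Pi^0_1$ in $J^\beta(T\oplus x)$. By Lemma \ref{post}(1), $P$ has a $\Pi^0_\alpha$ code in $\M$. By (1), there is $x\in P\cap\M$. Lemma \ref{closure} gives $J^\beta(T\oplus x)\in\M$. So $\M$ contains a path of $T$ through $\sigma$, a contradiction.
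\end{proof}

\begin{lemma}[$\ATRo$]\label{tilpp}
Let $\gamma=1+\delta$ and $\M\models\Pi^1_{1+\gamma}\hyp\TI$. Let $T\in\M$ be a tree with a path in $\M$, and let $a\in\M$. If a tree $S\in\M$ has a path $g$ computable in $J^\delta(a\oplus f^\M_T)$, then $S$ has a path in $\M$.
\end{lemma}
\begin{proof}
The relation $\tau\prec g$ is $\Sigma^0_1$ in $J^\delta(a\oplus f^\M_T)$. By Lemmas \ref{post}(1) and \ref{translate}, it is defined in $\M$ by a sequence $\langle\psi_\tau\rangle_\tau\in\M$ of $\Sigma^1_{1+\gamma}$ formulas. The initial segments of $g$ have no least element in the Kleene--Brouwer order of $S$. Hence this order has a descending sequence in $\M$. Since $\M\models\ACAo$, the tree $S$ has a path in $\M$ \cite[V.1.3]{Simpson}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\alpha=1+\beta$. The following are equivalent over $\RCAo$.
\begin{enumerate}
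\item $\PR_\beta\LPP$.
\item Every set belongs to $\M_p$ for some $\alpha$-reflecting presentation $p$.
\item $\RFN(\Pi^1_{1+\alpha}\hyp\RFN)$.
\end{enumerate}
If $\alpha=\gamma+1$, they are also equivalent to each of the following.
\begin{enumerate}\setcounter{enumi}{3}
\item $\RFN(\Pi^1_{1+\gamma}\hyp\TI)$.
\item $\Sigma^0_\gamma\LPP$, provided that $\gamma\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first argue in $\ATRo$. For $(1)\to(2)$ and $(5)\to(2)$, apply the principle to $U_X$ and use Lemma \ref{satrefl}. Here $\gamma=1+\delta$ gives $\beta=\delta+1$. Lemma \ref{reflrfn} gives $(2)\to(3)$, Lemma \ref{rfnlpp}(2) gives $(3)\to(1)$, and Lemma \ref{rfnti} gives $(3)\to(4)$. If $\gamma=0$, then $(4)\to(3)$ by Theorem \ref{simpson}.

For $(4)\to(5)$, take $\M\models\Pi^1_{1+\gamma}\hyp\TI$ containing $T$ and a path of $T$, and put $f=f^\M_T$. Suppose that a path computable in $J^\delta(T\oplus f)$ branches off to the left of $f$ at $\sigma$. Apply Lemma \ref{tilpp} to the tree of strings in $T$ comparable with $\sigma$. We get a path of $T$ through $\sigma$ in $\M$, a contradiction.

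It remains to derive $\ATRo$ from each clause. All clauses imply $\ACAo$: for (2)--(4) because models are closed under $J$, and for (1) and (5) by Lemma \ref{jump}. Each of (1)--(3) implies its own case $\alpha=1$. Clause (5) implies $\PR_0\LPP$, and (4) implies $\RFN(\Pi^1_2\hyp\RFN)$ by Theorem \ref{simpson}. For $\alpha=1$, the proofs of $(1)\to(2)\to(3)$ need only $\ACAo$. Thus each clause implies $\RFN(\Pi^1_2\hyp\RFN)$, and Lemma \ref{closure} applies.
\end{proof}

We refer to the equivalent statements in Theorem \ref{main} as \emph{level $\alpha$}.

\begin{corollary}\label{atr}
Over $\RCAo$, the principles $\PR_0\LPP$, $\RFN(\Pi^1_1\hyp\TI)$ and $\ATRo$ are equivalent. For every finite $n\geq1$, $\Sigma^0_n\LPP$ is equivalent to $\RFN(\Pi^1_{n+1}\hyp\TI)$.
\end{corollary}
\begin{proof}
Combine Theorems \ref{main} and \ref{simpson} with Lemma \ref{closure}.
\end{proof}

\begin{corollary}\label{strict}
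Over $\RCAo$, each level implies the $\omega$-model reflection of every lower level. Level $\omega$ implies $\RFN(\ALPP)$.
\end{corollary}
\begin{proof}
Let $\alpha=1+\beta$ and $\M\models\Pi^1_{1+\alpha+1}\hyp\RFN$. We show that $\M\models\PR_\beta\LPP$. Let $T\in\M$ have a path in $\M$. Let $P_\beta$ be the class of paths $x$ of $T$ that are leftmost for the functions primitive recursive in $J^\beta(T\oplus x)$. This condition is $\Pi^0_2$ in $J^\beta(T\oplus x)$, so $P_\beta$ has a $\Pi^0_{\alpha+1}$ code in $\M$. We have $f^\M_T\in P_\beta$ by Lemma \ref{rfnlpp}(2). By Lemma \ref{rfnlpp}(1) for $\alpha+1$, there is $x\in P_\beta\cap\M$. As $J^\beta(T\oplus x)\in\M$, this $x$ is a solution in $\M$.

For the second assertion, let $\M\models\Pi^1_\omega\hyp\RFN$, and use the $\Pi^0_\omega$ class $\bigcap_{\beta<\omega}P_\beta$ in the same way.
\end{proof}

If $\Lambda$ is a computable well-order, the second incompleteness theorem now shows that the levels are strictly increasing over $\RCAo+\mathrm{WO}(\Lambda)$. In particular, level $\omega$ lies strictly between $\ALPP$ and $\Sigma^0_\omega\LPP$.

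\begin{remark}
The formulas $\psi_\tau$ in Lemma \ref{tilpp} have set quantifiers only in their atoms. So clause (4) may be restricted to such formulas, which correspond to Towsner's classes $\Pi_\gamma(\Pi^1_1)$. This removes the gap between his lower and upper bounds \cite[Theorems 4.3 and 6.1]{Towsner} at every level.
\end{remark}

\begin{remark}
Over $\ACAo$, Kruskal's theorem is equivalent to the uniform $\Pi^1_1$ reflection principle for $\ACAo+\Pi^1_2\hyp\TI$ \cite{RW}. The latter follows from $\RFN(\Pi^1_2\hyp\TI)$. Hence $\Sigma^0_1\LPP$ already proves Kruskal's theorem, for which \cite{Towsner} uses $\Sigma^0_2\LPP$.
\end{remark}

The same lemmas describe the levels between consecutive pseudo hyperjumps. Let $\Lambda=\omega$, and let $m\geq0$ and $n\geq1$ be standard. As in \cite{Suzuki,SY1}, $\beta^1_0\RFN(m;\Pi^1_{n+1}\hyp\TI)$ says that every $X$ belongs to a model of $\Pi^1_{n+1}\hyp\TI$ in which the $m$-th hyperjump $\HJ^m(X)$ exists. The next definition is a version of the iterated principles of \cite{SY1}.

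\begin{definition}
$\mathsf{It}^{m+1}\Sigma^0_n\LPP$ is the following statement. Let $X$ be a set, and let $\Theta_0,\dots,\Theta_m$ be total Turing functionals that always output a tree together with one of its paths. Then there are $f_0,\dots,f_m$ such that each $f_i$ is a path of the tree $T_i$ given by $\Theta_i(X\oplus f_0\oplus\dots\oplus f_{i-1})$, and is leftmost for the functions $\Sigma^0_n$ in $X\oplus f_0\oplus\dots\oplus f_m$.
\end{definition}

\begin{theorem}
Over $\RCAo$, $\mathsf{It}^{m+1}\Sigma^0_n\LPP$ is equivalent to $\beta^1_0\RFN(m;\Pi^1_{n+1}\hyp\TI)$.
\end{theorem}
\begin{proof}
Both statements imply level $n+1$, so we work in $\ATRo$.

Assume the first one. Put $f_{-1}=X$, and apply it to the trees $T_i=U_{f_{i-1}}$. By Lemmas \ref{satrefl}, \ref{reflrfn} and \ref{rfnti}, the model $\M=\M_{f_m}$ satisfies $\Pi^1_{n+1}\hyp\TI$. It contains $f_{-1},\dots,f_{m-1}$, and its elements are computable from $f_m$. So, for $i<m$, the path $f_i$ is saturated for $\M$. Its flags therefore give the $\Sigma^1_1$ truths of $\M$ about $f_{i-1}$. By induction on $i<m$, $\M$ satisfies that $\HJ^{i+1}(X)$ exists and is computable from $f_i$.

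Conversely, let $\M$ be as in the second statement, and put $f_i=f^\M_{T_i}$. By induction on $i<m$, $f_i$ is computable from the set $\HJ^{i+1}(X)$ of $\M$. So each $T_i$ with $i\leq m$ belongs to $\M$ and has a path there. Put $a=X\oplus f_0\oplus\dots\oplus f_{m-1}\in\M$. If a path of $T_i$ that is $\Sigma^0_n$ in $a\oplus f_m$ branches off to the left of $f_i$ at $\sigma$, then Lemma \ref{tilpp} gives a path of $T_i$ through $\sigma$ in $\M$. This is impossible.
\end{proof}

\section{Caristi's fixed point theorem}
We use the coding of \cite{FSTY}. A \emph{potential} on a complete separable metric space $\mathcal X$ is a function $V\colon\mathcal X\to[0,\infty)$ given as the limit of an increasing sequence of continuous functions $V_k$. A \emph{Baire code} is a well-founded tree with continuous functions at its leaves, in which every other node denotes the pointwise limit of its children. It codes a function if these values exist at every point. It has \emph{class $\alpha$} if its nodes are labelled by ordinals $\leq\alpha$ that strictly decrease along branches.

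\begin{definition}
$\CFP(\alpha)$ is the following statement. Let $V$ be a potential on $\mathcal X$, and let $F\colon\mathcal X\to\mathcal X$ have Baire class $\alpha$. If $d(x,F(x))\leq V(x)-V(F(x))$ for all $x$, then $F$ has a fixed point.
\end{definition}

For the upper bound, we carry out the usual proof of Ekeland's variational principle along a presentation.

\begin{lemma}[$\ATRo$]\label{upper}
Level $\alpha$ implies $\CFP(\alpha)$.
\end{lemma}
\begin{proof}
Take an $\alpha$-reflecting $p$ such that $\M=\M_p$ contains the codes of $\mathcal X,F,V$ and a point $x_0$. Let $K\in\N$ bound $V(x_0)$. Write $y\preceq x$ for $d(x,y)+V(y)\leq V(x)$. This relation is transitive, and $F(x)\preceq x$ for all $x$. For fixed $x\in\M$, the class $\{y:y\preceq x\}$ is closed and has a $\Pi^0_1$ code in $\M$. By Lemmas \ref{reflrfn} and \ref{closure}, $\M$ is closed under $F$.

Given $x_n\in\M$ with $x_n\preceq x_0$, let $k_n\leq K2^n$ be least such that
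\[
\M\models\exists y\,(y\preceq x_n\land V(y)\leq k_n2^{-n}),
\]
and let $x_{n+1}\in\M$ be a witness. Using Kleene's normal form and the function $r$ of $p$, we find $k_n$ by a bounded search and read off an index of $x_{n+1}$. So the sequence $\langle x_n\rangle_n$ is primitive recursive in $p$. If $y\in\M$ and $y\preceq x_{n+1}$, then $V(y)>(k_n-1)2^{-n}$ by minimality. Hence
\begin{equation}\label{small}
y\in\M\ \text{ and }\ y\preceq x_{n+1}\quad\Longrightarrow\quad d(y,x_{n+1})\leq2^{-n}.
\end{equation}
Thus the $x_n$ converge to a point $x$ with $d(x,x_{n+1})\leq2^{-n}$ and $x\preceq x_n$ for all $n$. The Cauchy sequence $i\mapsto x_{i+3}(i+2)$ represents $x$ and is primitive recursive in $p$.

Let $b$ be a point of the given dense set and let $\rho$ be rational. For a node $G$ with label $\xi$, the conditions $d(G(y),b)<\rho$ and $d(G(y),b)>\rho$ on a point $y$ have $\Sigma^0_{\xi+1}$ codes, uniformly computable from the given data. This is clear for leaves. For $G=\lim_kG_k$, it follows by recursion from
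\[
d(G(y),b)<\rho\iff\exists\rho'<\rho\ \exists k_0\ \forall k\geq k_0\ d(G_k(y),b)\leq\rho'
\]
and the symmetric equivalence.

Suppose that $F(x)\neq x$. Write $F=\lim_kF_k$, with each $F_k$ of class less than $\alpha$. Choose $b,\rho,n,k_0$ such that $d(x,b)>\rho+2^{-n+1}$ and $d(F_k(x),b)\leq\rho$ for all $k\geq k_0$. The class
\[
P=\{y\in\mathcal X:y\preceq x_{n+1}\land\forall k\geq k_0\ d(F_k(y),b)\leq\rho\}
\]
has a $\Pi^0_\alpha$ code in $\M$ and contains $x$. Since $p$ is $\alpha$-reflecting, there is $y\in P\cap\M$. Then $F(y)\in\M$ and $F(y)\preceq y\preceq x_{n+1}$. By \eqref{small}, $d(F(y),x)\leq2^{-n+1}$. But $d(F(y),b)\leq\rho$, which contradicts the choice of $b$ and $\rho$.
\end{proof}

For the lower bound, we need Baire codes for functions of an iterated jump.

\begin{lemma}[$\ATRo$; $\ACAo$ if $\beta=0$]\label{baire}
Let $\langle G_s\rangle_s$ be a sequence of maps $G_s\colon\N^s\to\N^\N$. Suppose that $F(x)=\lim_sG_s(J^\beta(a\oplus x)\res s)$ exists for all $x\in\N^\N$. Then $F$ has a Baire code of class $1+\beta$.
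\end{lemma}
\begin{proof}
For a finite set $E$ of positions and a map $G\colon\N^E\to\N^\N$, put
\[
F_{E,G}(x)=G(J^\beta(a\oplus x)\res E).
\]
Let $\rho(E)$ be the largest $1+\xi$ such that $\xi<\beta$ and $E$ meets column $\xi$. Put $\rho(E)=0$ if there is no such $\xi$. In that case $F_{E,G}$ is continuous, and we make it a leaf.

If $\rho(E)=1+\xi$, replace each entry of column $\xi$ in $E$ by its approximation after $t$ steps. These approximations depend only on $J^\xi(a\oplus x)\res t$. We obtain a function $F_{E_t,G_t}$ with $\rho(E_t)<\rho(E)$. For each $x$, it agrees with $F_{E,G}$ at $x$ for all large $t$. Make these functions the children of $F_{E,G}$.

Finally, let the children of the root be the functions $x\mapsto G_s(J^\beta(a\oplus x)\res s)$. Since always $\rho(E)<1+\beta$, this is a code of class $1+\beta$. Below the root, its values at $x$ are uniformly computable from $J^\beta(a\oplus x)$ and $\langle G_s\rangle_s$, so they exist.
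\end{proof}

\begin{lemma}[$\ATRo$; $\ACAo$ if $\alpha=1$]\label{lower}
$\CFP(\alpha)$ implies level $\alpha$.
\end{lemma}
\begin{proof}
Let $\alpha=1+\beta$ and $U=U_X$. For $D\in\N^\N$, write $H=J^\beta(U\oplus D)$. A \emph{defect} of $D\in[U]$ is a pair $(n,l)$ such that $n=q(e,m)$, $D_n(0)=1$ and $\Psi_l(H)\in[T_e^{D_{\leq m}}]$. By Lemma \ref{satrefl}, it suffices to find a path of $U$ without defects.

Suppose that there is none. On Baire space, define
\[
F(D)=\begin{cases}
D[n,\Psi_l(H)]&\text{if $D\in[U]$ and $(n,l)$ is its least defect},\\
D^*&\text{if }D\notin[U].
\end{cases}
\]
Then $F$ has no fixed point.

Both $D\in[U]$ and being a defect are $\Pi^0_1$ conditions on $H$. Define $G_s(H\res s)$ as follows. If $D\in[U]$, or each of the first $s$ pairs, is refuted within $s$ steps, output $D^*$. Otherwise take the least pair $(n,l)$ not yet refuted. Output the initial segment of $D[n,\Psi_l(H)]$ computed within $s$ steps, followed by zeros. Then $F(D)=\lim_sG_s(H\res s)$. By Lemma \ref{baire}, $F$ has class $\alpha$.

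Put $W(D)=3\sum_n4^{-n}\min\{1,D_n(0)\}$. This function is continuous and bounded by $4$. Let $V_k(D)=W(D)$ if $D\res k\in U$, and $V_k(D)=5$ otherwise. The limit $V$ is a potential, equal to $W$ on $[U]$ and to $5$ elsewhere.

If $D\notin[U]$, then $d(D,F(D))\leq1\leq V(D)-V(F(D))$. If $D\in[U]$ has least defect $(n,l)$, then $F$ lowers the $n$-th flag and keeps the earlier ones. Hence
\[
V(D)-V(F(D))\geq3\cdot4^{-n}-3\sum_{k>n}4^{-k}=2\cdot4^{-n}\geq2^{-(2^n-1)}=d(D,F(D)).
\]
This contradicts $\CFP(\alpha)$.
\end{proof}

\begin{theorem}\label{caristi}
For every $\alpha\geq1$, $\CFP(\alpha)$ is equivalent to $\RFN(\Pi^1_{1+\alpha}\hyp\RFN)$ over $\RCAo$. In particular, $\CFP(1)$ is equivalent to $\ATRo$, and $\CFP(\gamma+1)$ is equivalent to $\Sigma^0_\gamma\LPP$ for $\gamma\geq1$.
\end{theorem}
\begin{proof}
Caristi's theorem for continuous $F$ and $V$ implies $\ACAo$ over $\RCAo$ \cite{PY,FSTY}. So $\CFP(\alpha)$ implies $\ATRo$ by Lemma \ref{lower} for class $1$. Now apply Lemmas \ref{upper} and \ref{lower}, Theorem \ref{main} and Corollary \ref{atr}.
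\end{proof}

\begin{remark}
Quantifying over all well-orders recovers the equivalence of $\TLPP$ with Caristi's theorem for Baire functions \cite{FSTY}. For class $1$, our contribution is the provability in $\ATRo$; we claim no novelty for the reversal (compare \cite{FSTY}).
\end{remark}

\section{Weihrauch degrees}
Let $\Lambda=\omega$. The question in \cite{Suzuki} is stated for the following notion, which builds on \cite{SY2}. A \emph{$\Delta^0_1\beta$-model} is a jump ideal $\M=\langle\M_i\rangle_i$ of sets with this property: if a $\Pi^0_2$ formula with parameters from $\M$ has a solution computable from the code of $\M$, then it has a solution in $\M$. \emph{Realizers} are functions on indices that give joins, Turing jumps, and solutions of those $\Pi^0_2$ formulas that are solvable in $\M$.

The principle $\mathrm R\Delta^0_1\beta\hyp\RFN$ says that every $X$ belongs to a $\Delta^0_1\beta$-model with computable realizers. As a Weihrauch problem, it asks for such a model with $\M_0=X$, together with the realizers. The problem $\Sigma^0_1\LPP$ takes a tree $T$ and a path $f_0$. It returns a path $f$ that is leftmost for the functions computable in $T\oplus f_0\oplus f$.

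\begin{theorem}
$\Sigma^0_1\LPP$ and $\mathrm R\Delta^0_1\beta\hyp\RFN$ are equivalent over $\RCAo$, and the corresponding problems are Weihrauch equivalent.
\end{theorem}
\begin{proof}
Both principles imply $\ACAo$. Given $X$, apply $\Sigma^0_1\LPP$ to $U_X$ and $D^*$. The solution $D$ is saturated for the functions computable in $D$. Put $\M_n=\{k:D^-_n(k)=1\}$. By Lemma \ref{model}, this is a jump ideal with $\M_0=X$, and its code is uniformly computable from $D$.

With the indices of Lemma \ref{pres}, we have
\[
J(D_{\leq m})=D^-_{q(e_J,m)}\quad\text{and}\quad\Psi_l(D_{\leq m})=D^-_{q(e_l,m)}.
\]
These positions do not depend on $D$. Composing them gives computable realizers for joins and jumps.

Next, take a formula $\forall u\exists v\,\theta(u,v,Y)$ with $\theta$ bounded and parameters among $\M_0,\dots,\M_m$. Compute $e$ such that $[T_e^{D_{\leq m}}]$ consists of the functions $Y\oplus w$ with $Y$ a set and $\forall u\,\theta(u,w(u),Y)$. If the formula has a $D$-computable solution, then this tree has a $D$-computable path, so $D^-_{q(e,m)}$ is a path. Its left half is a primitive recursive function of $D_{\leq q(e,m)}$, and thus occurs at a position that we can compute. This gives the last realizer and shows that $\M$ is a $\Delta^0_1\beta$-model.

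The converse is the argument of \cite[Section 4]{Suzuki}. Take such a model containing $T\oplus f_0$. The realizers make $S^\M_T$, and hence $f=f^\M_T$, uniformly computable from $\M$ and an index of $T\oplus f_0$. Suppose that a path computable in $T\oplus f_0\oplus f$ branches off to the left of $f$ at $\sigma$. It is computable from $\M$, so $\M$ contains a path of $T$ through $\sigma$. This is a contradiction.
\end{proof}

\end{document}
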